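\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DIR}{D_{IR}}
\newcommand{\spn}[1]{\langle #1\rangle}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\title{Secant versus cactus varieties in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

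\begin{abstract}
The $r$-th secant and cactus varieties of a Veronese variety $\nu_d(\PP^n)$ coincide for $r\le 13$. Ga\l\k{a}zka, Ma\'ndziuk and Rupniewski described their difference for $r=14$ and $d\ge5$. We settle the case $r=14$ for all $n$ and $d$: the two varieties differ exactly when $d\ge4$ and $n\ge6$, or $d=3$ and $n\ge8$. In these cases the cactus variety has two irreducible components, and its points outside the secant variety have border rank $15$. For $d\ge4$ we recognize these points by the rank of a $120\times126$ matrix. As a consequence of the classification, border rank and border cactus rank agree for all cubics in at most eight variables. We also find all $n$ and $d$ for which the Grassmann cactus variety $\kappa_{8,3}(\nu_d(\PP^n))$ is reducible.
\end{abstract}

\section{Introduction}

Writing a form as a short sum of powers of linear forms is one of the oldest problems of invariant theory. Its geometric counterpart is to decide whether a point lies on a secant variety of the Veronese variety. The classical determinantal tests also accept every point of the cactus variety, which is often larger \cite{BB14,Gal}. It is therefore important to know exactly where the two varieties begin to differ.

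We work over $\CC$. Let $T=\CC[x_0,\dots,x_n]$ and let $\nu_d\colon\PP^n=\PP T_1\to\PP T_d$ be the Veronese map. The cactus variety $\kappa_r(\nu_d(\PP^n))$ is the closure of the union of the linear spans of $\nu_d(R)$, for subschemes $R\subseteq\PP^n$ of length at most $r$. Allowing only reduced $R$ gives the secant variety $\sigma_r(\nu_d(\PP^n))$. We write $\kappa_r$ and $\sigma_r$ when $n$ and $d$ are understood. The border rank of a form $G$ is the least $r$ with $[G]\in\sigma_r$, and its border cactus rank is the least $r$ with $[G]\in\kappa_r$.

By \cite{BB14,CJN} we have $\kappa_r=\sigma_r$ for $r\le13$. Ga\l\k{a}zka, Ma\'ndziuk and Rupniewski proved that $\kappa_{14}$ has two irreducible components for $n\ge6$ and $d\ge5$, described the second one, and gave a membership algorithm for $d\ge6$ \cite[Thms.~1.3 and 1.6]{GMR}. In lower degrees, a non-smoothable Gorenstein scheme spanning $\PP^{13}$ separates $\kappa_{14}$ from $\sigma_{14}$ for $n\ge13$, see \cite[Prop.~5.9]{BBKT}. Dole\v{z}\'alek and Micha\l ek \cite{DM} recently found explicit equations which detect the corresponding $14\times14\times14$ tensor. For cubics in nine variables, Bernardi and Ranestad \cite{BR} showed that $\kappa_{18}\ne\sigma_{18}$.

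We remove all restrictions on $n$ and $d$ from the main theorem of \cite{GMR}. The following description of the second component is valid for cubics too, and needs no closure.

\begin{definition}\label{d:eta}
For $n\ge6$ and $d\ge3$ let
\[
\eta_{14}(\nu_d(\PP^n))=\bigcup_{z,U}\PP\big(z^{d-3}(S^3U+z\cdot U\cdot T_1)\big)\subseteq\PP T_d,
\]
where $U\subseteq T_1$ is a $7$-dimensional subspace and $0\ne z\in U$.
\end{definition}

\begin{theorem}\label{t:main}
Let $n$ and $d$ be positive integers.
\begin{enumerate}
\item We have $\kappa_{14}(\nu_d(\PP^n))\ne\sigma_{14}(\nu_d(\PP^n))$ if and only if
\[
d\ge4\text{ and }n\ge6,\qquad\text{or}\qquad d=3\text{ and }n\ge8.
\]
\item In these cases $\kappa_{14}$ has exactly two irreducible components, $\sigma_{14}$ and $\eta_{14}$, and $\dim\eta_{14}=14n+5$.
\item Every point of $\kappa_{14}\setminus\sigma_{14}$ has border rank $15$.
\end{enumerate}
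\end{theorem}

Since $\sigma_{15}(\nu_3(\PP^n))$ fills the ambient space for $n\le7$, we see that nine variables are necessary in \cite{BR}, even for special cubics.

\begin{corollary}
Border rank and border cactus rank agree for all cubics in $n+1$ variables if and only if $n\le7$.
\end{corollary}

Next we give a membership test which works from degree four on. For a form $F$, we denote by $\Ann(F)$ the ideal of constant coefficient differential operators killing $F$, and by $\Apolar(F)$ the quotient algebra.

\begin{theorem}\label{t:algorithm}
Let $d\ge4$, $n\ge6$ and $[G]\in\kappa_{14}(\nu_d(\PP^n))$.
\begin{description}[itemsep=1pt]
\item[Step 1] List, up to scalars, the linear forms $z$ such that $z^{d-3}$ divides $G$.
\item[Step 2] For each of them, reduce $G/z^{d-3}$ modulo $z$. Keep the resulting cubic $F$ if it has exactly six essential variables, and write it in these variables.
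\item[Step 3] For each such $F$, compute the rank of the multiplication map $S^2(\Ann(F)_2)\to S^4\CC^6$.
\end{description}
Then $[G]\notin\sigma_{14}(\nu_d(\PP^n))$ if and only if one of these ranks equals $120$.
\end{theorem}

The matrix in Step 3 comes from Jelisiejew's smoothability criterion \cite{Jel}. For $d\ge5$ the theorem can be deduced from \cite{GMR} and \cite{Jel}, so the substance lies in the case $d=4$.

\begin{remark}
For $d=3$ and $n\ge8$ we prove that a general point of $\eta_{14}$ lies outside $\sigma_{14}$, but we do not determine $\eta_{14}\cap\sigma_{14}$. Theorem~\ref{t:algorithm} is false for $d=3$, as one sees by taking for $G$ a general cubic in six variables.
\end{remark}

The Grassmann cactus variety $\kappa_{r,k}(\nu_d(\PP^n))\subseteq\Gr(k,T_d)$ is the closure of the set of subspaces contained in the span of $\nu_d(R)$ for some $R$ of length at most $r$. Reduced schemes give the Grassmann secant variety $\sigma_{r,k}$. It is proved in \cite[Thm.~6.1]{GMR} that $\kappa_{8,3}$ has two components for $n\ge4$ and $d\ge5$. Here too we find the full range.

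\begin{theorem}\label{t:grassmann}
Let $n,d\ge2$. We have $\kappa_{8,3}(\nu_d(\PP^n))\ne\sigma_{8,3}(\nu_d(\PP^n))$ if and only if $d\ge3$ and $n\ge4$, or $d=2$ and $n\ge6$. In these cases the irreducible components of $\kappa_{8,3}$ are $\sigma_{8,3}$ and
\[
\eta_{8,3}=\bigcup_{0\ne z\in U\subseteq T_1,\ \dim U=5}\Gr\big(3,\,z^{d-2}(S^2U+zT_1)\big).
\]
\end{theorem}

The hardest case is that of cubics in nine variables. As in \cite{GMR}, we show that border apolarity \cite{BB21} forces a non-smoothable scheme. In high degree this scheme can be read off from the derivatives of the form. For a cubic in nine variables the derivatives supply only nine of the required fourteen quadrics, and all other choices of the remaining five must be excluded. We do this by bounding prolongations, a test also used in \cite{CHL}. The bounds come from specializing to the symmetric $3\times3$ determinant.

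Section~\ref{s:apolarity} recalls border apolarity and the facts on smoothability that we need. Section~\ref{s:algebra} contains the bounds on prolongations. Theorems~\ref{t:main} and~\ref{t:algorithm} are proved in Section~\ref{s:14}, and Theorem~\ref{t:grassmann} in Section~\ref{s:83}.

\section{Apolarity and smoothability}\label{s:apolarity}

For $v\in T_1^*$ let $\partial_v$ be the directional derivative. For a form or a space of forms $N$, let $\partial N$ be the span of its first derivatives. A form $H$ has $\dim\partial H$ essential variables, and it is \emph{concise} if all variables are essential. The \emph{prolongations} of $N\subseteq T_m$ are
\[
N^{(0)}=N,\qquad N^{(i+1)}=\{H\in T_{m+i+1}\mid\partial H\subseteq N^{(i)}\}.
\]
They are the orthogonal complements of the graded pieces of the ideal generated by $N^\perp$. If $\partial_v$ is injective on $N$, then it is injective on all $N^{(i)}$.

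For a finite scheme $R\subseteq\PP T_1$ let $\spn R_m=I(R)_m^\perp$ be the affine cone over the span of $\nu_m(R)$. If $R=\Spec B$ is embedded by $\theta\in T_1\otimes B$, then
\begin{equation}\label{e:span}
\spn R_m=\{\varphi(\theta^m)\mid\varphi\in B^*\}.
\end{equation}
Linear substitutions and differentiation do not increase border rank. In particular, border rank does not depend on the number of ambient variables.

\begin{proposition}[Border apolarity \cite{BB21}; see {\cite[Prop.~2.3]{GMR}} for subspaces]\label{p:apolarity}
Let $[V]\in\sigma_{r,k}(\nu_d(\PP^n))$ be fixed by a connected solvable subgroup of $GL(T_1)$. Then there are subspaces $N_m\subseteq T_m$, stable under this subgroup, such that
\[
\dim N_m=\min\{r,\dim T_m\},\qquad\partial N_{m+1}\subseteq N_m,\qquad V\subseteq N_d,
\]
and $N_m=\spn Z_m$ for $m\gg0$, where $Z$ is a smoothable scheme of length $r$.
\end{proposition}

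Smoothability does not depend on the embedding \cite{BJ}. The span of a smoothable scheme of length $r$ lies in $\sigma_r$, and likewise for subspaces. Gorenstein schemes suffice in the definition of $\kappa_r$ \cite[Prop.~2.2]{BB14}.

\begin{theorem}[\cite{CJN} and \cite{CEVV}, respectively]\label{t:hilb}\hfill
\begin{enumerate}
\item A Gorenstein scheme of length at most $14$ is smoothable, unless it is local with Hilbert function $(1,6,6,1)$.
\item A scheme of length at most $8$ is smoothable, unless it is local with Hilbert function $(1,4,3)$. The apolar algebra of a general net of quadrics in four variables is not smoothable. The Hilbert scheme of $8$ points of $\PP^5$ has dimension $40$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Jelisiejew {\cite[Thm.~1.1, Prop.~1.2 and \S3]{Jel}}]\label{t:IR}
Let $\dim X=6$. There is an irreducible $GL(X)$-invariant hypersurface $\DIR\subseteq S^3X$, the Iliev--Ranestad divisor, with the following properties.
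\begin{enumerate}
\item A local Gorenstein algebra with Hilbert function $(1,6,6,1)$ and associated graded algebra $\Apolar(F)$ is smoothable if and only if $F\in\DIR$.
\item A concise $F$ lies in $\DIR$ if and only if the map $S^2(\Ann(F)_2)\to S^4X^*$ is not injective.
\item $\DIR$ contains all cubics of border rank at most $9$, and hence all non-concise cubics.
\end{enumerate}
\end{theorem}

We also use the Alexander--Hirschowitz theorem \cite{AH}. For $d\ge3$ it gives $\dim\sigma_r=\min\{r(n+1),\dim T_d\}-1$, except for $(n,d,r)=(2,4,5)$, $(3,4,9)$, $(4,4,14)$, $(4,3,7)$, where $\sigma_r$ is a hypersurface.

\section{Prolongations of spaces of quadrics}\label{s:algebra}

In this section $\dim X=6$. For a concise cubic $F\in S^3X$ we put $P=\partial F$. We begin with two simple lemmas.

\begin{lemma}\label{l:cone}
If $\Sigma\subseteq S^3U$ is an irreducible $GL(U)$-invariant hypersurface and $0\ne l\in U$, then $\Sigma+\CC l^3$ is dense in $S^3U$.
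\end{lemma}
\begin{proof}
Otherwise $\Sigma+\CC l^3=\Sigma$. By invariance this holds for all $l$, which is absurd since cubes span $S^3U$.
\end{proof}

\begin{lemma}\label{l:squares}
Let $Q\subseteq S^2X$ be a subspace. Suppose that for general $v$ the kernel of $\partial_v$ on $Q$ has dimension at most $2$, and $\partial_v$ is not injective on $Q^{(1)}$. Then $Q$ contains the squares of all points of a line or of a smooth conic in $\PP X$.
\end{lemma}
\begin{proof}
If $0\ne C\in Q^{(1)}$ and $\partial_vC=0$, then $\dim\partial C\le2$. So $C$ is a binary cubic, and $\partial C$ contains a non-zero square $l^2$ with $\partial_vl=0$. Thus $\{[l]\mid l^2\in Q\}$ meets a general hyperplane, and contains an irreducible curve. The squares of three distinct points are linearly independent, so this curve has degree at most $2$.
\end{proof}

\subsection{Cubics outside the Iliev--Ranestad divisor}

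\begin{lemma}\label{l:nonIR}
Let $F\notin\DIR$ and $P\subseteq Q\subseteq S^2X$.
\begin{enumerate}
\item If $U\subseteq X$ has dimension $u\in\{2,3,4,5\}$, then $\dim(P\cap S^2U)\le u-2$.
\item If $\dim Q=7$, then $\dim Q^{(1)}\le2$ and $\dim Q^{(2)}\le1$.
\item If $\dim Q=8$, then $Q^\perp$ defines a finite subscheme of $\PP X$ of length at most $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u=2$. We show that any cubic $F$ with $\partial_vF\in S^2U$, $v\ne0$, has border rank at most $9$. Since $\partial_v\colon S^3X\to S^2X$ is surjective, we may perturb $(U,F)$ and assume that $v|_U\ne0$. Then $F\in S^3U+S^3(v^\perp)$. Let $l$ span $U\cap v^\perp$. By Lemma~\ref{l:cone}, a general element of $S^3(v^\perp)$ is a sum of seven cubes and a multiple of $l^3\in S^3U$. Binary cubics have border rank at most $2$, which gives the claim.

The case $u=3$ follows, as every pencil of conics has a singular member. Let $u\in\{4,5\}$ and suppose that $\partial_\Lambda F\subseteq S^2U$ for a subspace $\Lambda\subseteq X^*$ of dimension $u-1$. Then $\partial_{U^\perp}F\subseteq S^2(\Lambda^\perp)$, contradicting the case $7-u$.

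(ii) Let $C\in Q^{(1)}\setminus\spn F$, and consider the pencil of maps $X^*\to Q$ given by differentiating the elements of $\spn{F,C}$. Suppose all its non-zero members are injective. Kronecker's normal form then gives a basis $v_0,\dots,v_5$ of $X^*$ with $\partial_{v_i}C=\partial_{v_{i+1}}F$ for $i\le4$. The linearly independent quadrics $m_{ij}=v_iv_{j+1}-v_{i+1}v_j$, $i<j\le4$, annihilate $F$. They satisfy $m_{01}m_{23}-m_{02}m_{13}+m_{03}m_{12}=0$, contrary to Theorem~\ref{t:IR}(ii).

Hence some $C-\lambda F$ has $u\le5$ essential variables. At least $u-1$ independent derivatives of it lie in $P$, so $u=1$ by (i). Also by (i), $Q$ contains at most one square up to scalars. Therefore $Q^{(1)}\subseteq\spn{F,l^3}$ for some $l$. Every element of $Q^{(2)}$ is then a binary form. Its derivatives are binary too, so they are multiples of $l^3$, and $Q^{(2)}\subseteq\spn{l^4}$.

(iii) Otherwise $\spn Z_2\subseteq Q$ for a scheme $Z$ of length $6$. If $\dim\spn Z_2\le5$, then $\dim\spn Z_2-\dim\spn Z_1\le2$ and $\dim\spn Z_3>\dim\spn Z_2$. A general $\partial_v$ maps $\spn Z_{m+1}$ onto $\spn Z_m$, so Lemma~\ref{l:squares} applies to $\spn Z_2$. Thus $Q$ contains three independent quadrics in two variables or five in three variables. Both contradict (i).

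So $\dim\spn Z_2=6$. Quartics singular at six general points form a space of dimension $126-36=90$. As $Z$ is smoothable, semicontinuity shows that products of pairs of elements of $I(Z)_2$ span at most $90$ dimensions. But $Q^\perp\subseteq I(Z)_2\cap\Ann(F)_2$ has dimension $13$, and $\dim S^2(Q^\perp)=91$. This contradicts Theorem~\ref{t:IR}(ii).
\end{proof}

\subsection{The symmetric determinant}

\begin{definition}\label{d:extension}
Let $F$ be concise, let $L\subseteq X$ be $2$-dimensional, and put $P'=\{\partial_vF\mid v\in L^\perp\}$. An \emph{extension} of $(F,L)$ of size $\omega$ is a pair $Q'\subseteq Q\subseteq S^2X$ with
\[
P\subseteq Q,\quad\dim Q=6+\omega,\qquad P'\subseteq Q',\quad\dim Q'=4+\omega.
\]
We attach to it the upper semicontinuous numbers
\[
k=\dim Q^{(1)}-1,\quad k'=\dim Q'^{(1)},\quad j=\dim(Q\cap S^2L),\quad j'=\dim(Q'\cap S^2L).
\]
\end{definition}

Every $Q\supseteq P$ is part of an extension, and $k$ and $j$ depend only on $Q$.

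Let $A=\CC[s_1,s_2,s_3]$ and identify $X$ with $A_2$, with the basis $x_{ab}=s_as_b$. In this subsection $F$ is the determinant $\Delta=\det(x_{ab})$. Then $P$ is the kernel of the multiplication $S^2X\to A_4$. We write monomials of $A$, and weights of the diagonal torus of $GL_3$, as exponent vectors, so that $310=s_1^3s_2$. The weights of $P$ are the permutations of $220$ and $211$. A torus-stable $Q\supseteq P$ corresponds to a set $W$ of $\omega$ quartic monomials, and we write $k=k(W)$.

\begin{lemma}\label{l:rule}
We have $k(W)=\sum_\mu k_\mu$, where $\mu$ runs over sextic monomials and $k_\mu$ is the dimension of the weight $\mu$ part of $Q^{(1)}/\spn\Delta$. This part is isomorphic to the space of linear relations in $\CC^3/\CC\mu$ among the exponent vectors of the elements of $W$ dividing $\mu$.
\end{lemma}
\begin{proof}
Consider the $GL_3$-equivariant maps
\[
S^3X\xrightarrow{\ \iota\ }A_2\otimes A_4\longrightarrow\Omega_A^2,\qquad
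C\mapsto\sum_{a\le b}x_{ab}\otimes\frac{\partial C}{\partial x_{ab}},\qquad q\otimes m\mapsto \mathrm dq\wedge \mathrm dm.
\]
Their composition vanishes because $\mathrm d^2=0$, and the second map is not zero. In terms of Schur modules, $S^3X=S_6\oplus S_{42}\oplus\spn\Delta$ and $A_2\otimes A_4=S_6\oplus S_{42}\oplus S_{51}$. The map $\iota$ kills neither of the highest weight vectors $x_{11}^3$ and $x_{11}(x_{11}x_{22}-x_{12}^2)$. So the sequence is exact and $\ker\iota=\spn\Delta$. Now $Q^{(1)}=\iota^{-1}(A_2\otimes\spn W)$, and for monomials with $qm=\mu$ we have $\mathrm dq\wedge \mathrm dm=\mu\,\mathrm d\log\mu\wedge \mathrm d\log m$.
\end{proof}

Since $\CC^3/\CC\mu$ is a plane, all $k_\mu$ can be read from the following table and its images under permutations of the variables.
\[
\begin{array}{c|c|l}
\mu&\text{zero vector}&\text{classes of proportional non-zero vectors}\\\hline
600&400&\\
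510&&\{400,310\}\\
420&&\{400,310,220\}\\
330&220&\{310,130\}\\
411&&\{400,211\},\ \{310\},\ \{301\}\\
321&&\{220,211\},\ \{310\},\ \{301\},\ \{121\}\\
222&&\{220,112\},\ \{202,121\},\ \{022,211\}
\end{array}
\]
Suppose that a torus-stable extension satisfies $Q'+P=Q$, or equivalently $Q'\cap P=P'$. Then $\Delta\notin Q'^{(1)}$, so the weight $\mu$ part of $Q'^{(1)}$ has dimension at most $k_\mu$.

We will use the two subspaces $L_1=\spn{x_{11},x_{22}}$ and $L_2=\spn{x_{11},x_{23}}$.

\begin{lemma}\label{l:L1}
Consider an extension of $(\Delta,L)$ of size $\omega$.
\begin{enumerate}
\item For $\omega=0,1,2,3,4$ we have $k\le0,1,3,6,9$, respectively.
\item If $Q'+P\ne Q$, then for $\omega=3,4,5$ we have $k'\le3,6,9$, respectively.
\item If $L=L_1$, then for $\omega=3,4,5$ we have $k'\le5,8,10$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
The torus and the substitutions $s_3\mapsto s_3+\lambda_1s_1+\lambda_2s_2$ generate a connected solvable group preserving $\spn\Delta$ and $L_1$. By Borel's fixed point theorem, in (i) and (iii) we may assume that $L=L_1$ and that the extension is stable under this group. As $\omega\le5$, no element of $W$ is then divisible by $s_3^2$. Write $W=W_0\sqcup W_1$ according to the degree in $s_3$.

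Only weights not involving $s_3$ contribute to $k(W_0)$. The first four rows of the table give $k(W_0)\le0,1,3,5,7,10$ for $|W_0|=0,\dots,5$. Up to exchanging $s_1$ and $s_2$, the possible non-empty $W_1$ are listed below. Here $[m]$ is $1$ if $m\in W$, and $0$ otherwise.
\[
\begin{array}{l|l|l|l}
W_1&W_0\text{ contains}&k(W)-k(W_0)&\text{weights that can contribute}\\\hline
301&400,310&3+[220]&501,411,402,321\\
211&310,220&1+[400]+[130]&321,411,231\\
301,211&400,310,220&7&501,411,402,321,312\\
211,121&310,220,130&5&321,231,222
\end{array}
\]
This proves (i). For (ii), apply (i) to $Q'+P$. Either this space has dimension $5+\omega$ and $\Delta\notin Q'^{(1)}$, or it has dimension $4+\omega$.

In (iii) we may now assume that $Q'+P=Q$. Neither $P'$ nor $W$ has the weight $202$, so $Q'$ does not have it. Differentiating by $x_{11}$, we see that $Q'^{(1)}$ has no element of weight $402$. Differentiating by $x_{12}$, we see that an element of weight $312$ is a multiple of $x_{11}x_{13}x_{23}$, and it is zero because $x_{13}x_{23}\notin Q$. Hence $k'\le k-1$ in the first row and $k'\le k-2$ in the third. In the other cases $k'\le k$ suffices.
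\end{proof}

The space $S^2L_2$ corresponds to $W_*=\{400,211,022\}$. Exchanging $s_2$ and $s_3$ preserves $L_2$, and we call this \emph{mirroring}.

\begin{lemma}\label{l:L2}
We have $k(W_*)=4$, and $k(W_*\cup\{m\})\le7$ with equality only for $m=220,202$. Up to mirroring, the sets $W=W_*\cup\{m,m'\}$ with $k(W)\ge10$ are the following.
\[
\begin{array}{c|c|c|c|c}
m,m'&k(W)&k(W\setminus400)&k(W\setminus211)&k(W\setminus022)\\\hline
310,301&11&5&7&9\\
220,202&11&7&7&9\\
220,040&10&7&7&7\\
220,121&10&7&7&7
\end{array}
\]
\end{lemma}
\begin{proof}
The weights contributing to $k(W_*)$ are $600,411,222,033$. For each $\mu$, divide $\CC^3/\CC\mu$ by the span of the elements of $W_*$ dividing $\mu$. Adding $m$ to $W_*$ increases $k$ by the number of $\mu$ for which $m$ becomes zero. Up to mirroring, these $\mu$ are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
m&220&310&040&031&121&130\\\hline
\mu&420,330,321&510,420&060,042&042&132&\text{none}
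\end{array}
\]
Adding both $m$ and $m'$ gives the sum of the two increases, plus one for each $\mu$ for which they become non-zero and proportional. The classes with at least two elements are
\[
\begin{array}{lll}
150:\{040,130\},&051:\{040,031\},&141:\{040,121\},\\
330:\{310,130\},&240:\{040,130,220\},&321:\{310,301,121\},\\
132:\{130,031,112\},&231:\{130,031,220,121\},
\end{array}
\]
their mirror images, and the self-mirrored classes
\[
411:\{310,301\},\qquad033:\{031,013\},\qquad222:\{220,202,121,112\}.
\]
If $m=220$, the total increase is at least $6$ only for $m'=202,040,121$. A pair avoiding $220$ and $202$ must share at least two classes. Up to mirroring it is then $\{310,301\}$, $\{040,130\}$ or $\{130,031\}$, with total increase $7$, $4$ or $3$. The last three columns follow directly from Lemma~\ref{l:rule}.
\end{proof}

\subsection{General cubics}

Let $(F,L)$ be general. Then:
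\begin{enumerate}[label=(G\arabic*)]
\item $P\cap(L\cdot X)=0$;
\item $P\cap S^2U=0$ whenever $L\subseteq U$ and $\dim U\le4$;
\item every non-zero element of $P$ has rank at least $4$.
\end{enumerate}
Indeed, for fixed $v\ne0$ the map $F\mapsto\partial_vF$ is surjective. A failure thus imposes $10$, $11$ or $6$ conditions on $F$, while the choice of $[v]$, and of $U$ in (G2), has $5$, $9$ or $5$ parameters.

\begin{lemma}\label{l:eight}
For general $(F,L)$ there is no scheme $Z\subseteq\PP X$ of length $8$ with $\dim\spn Z_2=8$ and $P'\subseteq\spn Z_2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{t:hilb}(ii), the $4$-dimensional subspaces of such spans form a family of dimension at most $40+16=56$. The pairs $(F,L)$ form a variety of dimension $64$. It suffices to show that the differential of $(F,L)\mapsto P'$ has a kernel of dimension at most $5$ at $(\Delta,L_2)$.

A vector in this kernel is determined by its component $C\in S^3X$, which satisfies $\partial_vC\in P$ for all $v\in L_2^\perp$. That is, $\iota(C)\in L_2\otimes A_4$. In weight $\mu$ this gives a relation between $\mu-200$ and $\mu-011$ in $\CC^3/\CC\mu$. There is one such relation for each of $\mu=600,411,222,033$, and none for other $\mu$. Together with $\Delta$ we get five dimensions.
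\end{proof}

\begin{proposition}\label{p:general}
For general $(F,L)$, every extension of size $\omega$ has the following properties.
\begin{enumerate}
\item For $\omega=0,1,2,3,4$ we have $k\le0,1,3,6,9$.
\item For $\omega=3,4,5$ we have $k'\le5,8,10$.
\item For $\omega=1,2,3$ we have $j+k\le2,4,7$.
\item If $\omega=5$, then $j'+k'\le12$.
\item If $\omega=4$ and $j+k'\ge10$, then $j=2$, $k'=8$, $j'\le1$ and $\dim Q'^{(2)}\le7$.
\end{enumerate}
\end{proposition}
\begin{proof}
Extensions of a given size form a projective family over the irreducible variety of pairs $(F,L)$. So a closed condition satisfied by an extension of a general pair is satisfied by an extension of $(\Delta,L_1)$, and by a torus-stable extension of $(\Delta,L_2)$. Parts (i) and (ii) follow from Lemma~\ref{l:L1}.

If $j=2$, then $Q^{(1)}\cap S^3L$ has dimension $2$. Hence, for any pair $(F,L)$,
\begin{equation}\label{e:plus2}
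j=2\quad\Longrightarrow\quad\dim(Q+S^2L)^{(1)}\ge\dim Q^{(1)}+2.
\end{equation}

(iii) By (G1) we have $j\le\omega$. For $j\le1$ use (i). If $j=3$, then Lemma~\ref{l:L2} gives $k\le4$ for $\omega=3$ and $k\le7$ for $\omega=4$. If $j=2$, then \eqref{e:plus2} therefore gives $k\le2$ for $\omega=2$ and $k\le5$ for $\omega=3$.

Before proving (iv) and (v), consider a torus-stable extension of $(\Delta,L_2)$ with $Q'+P=Q$ and $211\in W$. The quadrics of weight $211$ are spanned by $p=x_{11}x_{23}$ and $p'=x_{12}x_{13}$. Since $211$ is not a weight of $P'$, the space $Q'$ contains exactly one line of $\spn{p,p'}$. We will use these cubics and their mirror images.
\[
\begin{array}{l|c|c|c}
\text{cubic}&\text{weight}&\text{in }Q^{(1)}\text{ if }W\text{ contains}&\text{derivative of weight }211\\\hline
x_{11}^2x_{23}&411&400&2p\\
x_{12}^2x_{13}&321&220&2p'\\
x_{11}x_{12}x_{23}-x_{11}x_{13}x_{22}+x_{12}^2x_{13}&321&310,301&p+2p'
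\end{array}
\]
They show the following.
\begin{enumerate}[label=(\alph*)]
\item If $400,220\in W$, then $k'\le k-1$.
\item If $p\in Q'$ and $W$ contains $\{310,301\}$ or $\{220,202\}$, then $k'\le k-2$.
\end{enumerate}

(iv) By (ii), a counterexample has $j'=3$ and $k'\ge10$. Take a torus-stable extension of $(\Delta,L_2)$ with these properties. It has $p\in Q'$, and $Q'+P=Q$ by Lemma~\ref{l:L1}(ii). The set $W$ is one of those in Lemma~\ref{l:L2}. In each case (a) or (b) gives $k'\le9$, a contradiction.

(v) By (ii) we have $j\ge2$. Consider first a torus-stable extension of $(\Delta,L_2)$ with $j\ge2$ and $j+k'\ge10$. As $k'\ge7$, we have $Q'+P=Q$. If $j=3$, then up to mirroring $W=W_*\cup\{220\}$ and $k=7$, contradicting (a). So $j=2$ and $k\ge k'\ge8$. By \eqref{e:plus2} and Lemma~\ref{l:L2} we get $k=9$ and
\[
W=\{400,211,310,301\}\quad\text{or}\quad W=\{400,211,220,202\}.
\]
Such an extension has three further properties.
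\begin{itemize}[itemsep=1pt]
\item We have $j'\le1$, because $p\notin Q'$ by (b).
\item We have $\partial_vQ'=X$ for general $v$. Indeed, $Q'$ contains three algebraically independent monomials in $x_{11},x_{12},x_{13}$. It also contains $x_{11}x_{22}-x_{12}^2$, $x_{11}x_{33}-x_{13}^2$ and $x_{12}x_{23}-x_{13}x_{22}$. These six quadrics have non-zero Jacobian.
\item There is no $2$-dimensional $M\subseteq X$ with $S^2M\subseteq Q'$ and $M\cap L\ne0$. Indeed, $040,022,004$ are not weights of $Q'$, so we would have $M=\spn{x_{11},l}$ with $l\in\spn{x_{12},x_{13}}$. But $l^2\notin Q'$ for the first $W$, and $x_{11}l\notin Q'$ for the second.
\end{itemize}
These three conditions are open, as is $j\le2$. Hence they hold for our extension of the general pair $(F,L)$, to which we now return. In particular $j=2$ and $k'=8$.

We claim that a general $\partial_v$ is injective on $Q'^{(1)}$. Otherwise Lemma~\ref{l:squares} applies to $Q'$. The squares of the points of a conic span five dimensions, so their span meets $P$, contrary to (G3). If $S^2M\subseteq Q'$ with $\dim M=2$, then $M\cap L=0$. The $5$-dimensional space $S^2M\oplus(Q\cap S^2L)$ then meets $P$, contrary to (G2). This proves the claim.

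Suppose that $\dim Q'^{(2)}\ge8$. Then both maps $Q'^{(2)}\to Q'^{(1)}\to Q'$ given by $\partial_v$ are bijective. We finish with the usual flat extension argument, compare \cite{LM}. For $\xi\in X^*$ define the operator $M_\xi=\partial_v^{-1}\partial_\xi$ on $K=Q'^{(1)}$. These operators commute, since $\partial_vM_\xi M_{\xi'}\partial_vH=\partial_\xi\partial_{\xi'}H$ for $H\in Q'^{(2)}$. Moreover $\partial_v^3M_{\xi_1}M_{\xi_2}M_{\xi_3}=\partial_{\xi_1}\partial_{\xi_2}\partial_{\xi_3}$ on $K$. So $K^*$ is a cyclic module over $\operatorname{Sym}(X^*)/(v-1)$ with generator $\partial_v^3$. Its annihilator defines a scheme $Z\subseteq\PP X$ of length $8$. A quadratic operator lies in $I(Z)$ exactly when it kills $\partial_vK=Q'$. Thus $Q'=\spn Z_2$, contradicting Lemma~\ref{l:eight}.
\end{proof}

\section{The 14-th cactus variety in all degrees}\label{s:14}

\subsection{The second component}

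Given $z\in U$ and $G=z^{d-3}C$ as in Definition~\ref{d:eta}, we call $C\bmod z\in S^3(U/\spn z)$ the \emph{leading cubic} of $G$.

\begin{lemma}\label{l:eta}
Let $n\ge6$ and $d\ge3$.
\begin{enumerate}
\item The set $\eta_{14}$ is closed and irreducible. It has dimension $14n+5$ if $(n,d)\ne(6,3)$.
\item We have $\kappa_{14}=\sigma_{14}\cup\eta_{14}$. Points of $\eta_{14}$ with leading cubic in $\DIR$ lie in $\sigma_{14}$.
\item We have $\eta_{14}\subseteq\sigma_{15}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $\eta_{14}$ is the image of a $\PP^{7n+41}$-bundle over the flag variety of pairs $([z],U)$, which has dimension $7n-36$. We check that a general $G$ determines $([z],U)$ up to finitely many choices. For $d\ge4$, the form $z$ divides $G$, and the leading cubic determines $U$. Let $d=3$ and $n\ge7$. For $v\in U^\perp$ the quadric $\partial_vG$ is divisible by $z$, and not all these quadrics vanish. For $v\notin U^\perp$ it has rank at least $3$, even after setting $z$ and a complement of $U$ to zero. This is because rank at most $2$ imposes $10$ conditions, while $[v|_U]\in\PP^6$. So $G$ determines $U$, and leaves finitely many choices for $[z]$.

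(ii) Let $(B,\mathfrak m)$ be local with Hilbert function $(1,6,6,1)$. An embedding of $\Spec B$ is given by $\theta=z+\theta_1+\theta_2$, where $\theta_1\in U\otimes\mathfrak m$ and $\theta_2\in T_1\otimes\mathfrak m^2$ for some $7$-dimensional $U\ni z$. Expanding $\theta^d$ in \eqref{e:span} and using $\mathfrak m^4=0$, we see that the span lies in $\eta_{14}$. So $\kappa_{14}\subseteq\sigma_{14}\cup\eta_{14}$ by Theorem~\ref{t:hilb}(i).

Conversely, take $z=x_0$ and $U=\spn{x_0,\dots,x_6}$. Write $G=\sum_{i=0}^3F_i\,z^{d-i}/(d-i)!$ with $F_i\in\CC[x_1,\dots,x_n]_i$, and suppose that $F_3$ is concise in $x_1,\dots,x_6$. Since $F_2\in(x_1,\dots,x_6)$, the algebra $\Apolar(F_3+\dots+F_0)$ has Hilbert function $(1,6,6,1)$ \cite[Lem.~5.3]{GMR}. Its associated graded algebra is then $\Apolar(F_3)$. The form $G$ lies in the span of its spectrum (\cite[Lem.~2]{BR}, \cite[Lem.~3.6]{GMR}). Hence $[G]\in\kappa_{14}$, and $[G]\in\sigma_{14}$ if $F_3\in\DIR$. Concise cubics are dense both among all cubics and in $\DIR$, so we may pass to closures.

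(iii) By Lemma~\ref{l:cone}, the leading cubic of a general $G$ has the form $F+\binom d3l^3$ with $F\in\DIR$ and $l\in U$. For $t\ne0$ the form
\[
G_t=G-t^{-3}\sum_{i=0}^3\binom diz^{d-i}(tl)^i
\]
has leading cubic $F$. By (ii) its border rank is at most $14$. Finally, $G=\lim_{t\to0}\big(G_t+t^{-3}(z+tl)^d\big)$.
\end{proof}

\subsection{Quartics}

\begin{proposition}\label{p:quartic}
Let $T_1=\spn z\oplus X$ with $\dim X=6$, and let $F\in S^3X\setminus\DIR$. Then $zF$ has border rank greater than $14$.
\end{proposition}
\begin{proof}
Otherwise take spaces $N_m$ as in Proposition~\ref{p:apolarity}, stable under scaling $z$. Write $N_m=\bigoplus_iz^{m-i}N_{m,i}$ with $N_{m,i}\subseteq S^iX$, and put $Q=N_{2,2}$. The space $N_2$ contains $zX\oplus P$.

If $z^2\notin N_2$, then $\dim Q=8$ and $N_m\subseteq Q^{(m-2)}\oplus zQ^{(m-3)}$. Lemma~\ref{l:nonIR}(iii) gives $\dim N_m\le10$ for $m\gg0$, which is false.

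So $z^2\in N_2$ and $\dim Q=7$. With $U=N_{3,1}$ we have
\[
N_4\subseteq\spn{z^4}\oplus z^3U\oplus z^2(Q\cap S^2U)\oplus zQ^{(1)}\oplus Q^{(2)}.
\]
If $U\ne X$, then Lemma~\ref{l:nonIR} gives $\dim N_4\le1+5+4+2+1=13$. If $z^3\notin N_3$, the first two summands do not occur, and $\dim N_4\le10$. Hence $N_3$ contains $z^3$ and $z^2X$, as well as the derivatives of $zF$. Counting dimensions,
\[
N_3=\spn{z^3}\oplus z^2X\oplus zP\oplus\spn F.
\]
Since $\spn F^{(1)}=0$, it follows that $N_m=z^{m-3}N_3$ for all $m\ge3$. These spaces are the spans of $\Spec\Apolar(F)$. So this scheme is smoothable, contrary to Theorem~\ref{t:IR}(i).
\end{proof}

\subsection{Cubics in eight variables}

\begin{proposition}\label{p:seven}
We have $\eta_{14}(\nu_3(\PP^7))\subseteq\sigma_{14}(\nu_3(\PP^7))$.
\end{proposition}
\begin{proof}
A general point of $\eta_{14}$ is $[C+zxy]$, where $T_1=U\oplus\spn y$, $C\in S^3U$, and $z,x\in U$ are independent. For $l,l'\in T_1$, the coefficient of $t^3$ in $(z+tx+t^2l+t^3l')^3$ is $x^3+6zxl+3z^2l'$. So every element of $\spn{x^3}+zxT_1+z^2T_1$ has border rank at most $4$. Put $\Lambda=\spn{x^3}+zxU+z^2U$, a space of dimension $14$. It suffices to show that a general $C$ is a sum of ten cubes and an element of $\Lambda$. Taking differentials, we need
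\begin{equation}\label{e:terracini}
p_1^2U+\dots+p_{10}^2U+\Lambda=S^3U\qquad\text{for general }p_1,\dots,p_{10},z,x\in U.
\end{equation}

Let $\Theta(p_1,\dots,p_{12})$ be the determinant of the $84$ cubics $p_i^2e$, where $e$ runs over a basis of $U$. It has degree $14$ in each $p_i$ and is symmetric up to sign. It is non-zero by the Alexander--Hirschowitz theorem and Terracini's lemma. Substitute $p_{11}=z+tx$ and $p_{12}=z-tx$, and use a basis containing $z$ and $x$. For each of the five other basis vectors $e$,
\[
p_{11}^2e\wedge p_{12}^2e=-4t\,z^2e\wedge zxe+O(t^3).
\]
The four remaining cubics coming from $p_{11}$ and $p_{12}$ are binary. Their determinant is the resultant of $p_{11}^2$ and $p_{12}^2$, a non-zero multiple of $t^4$. Thus $\Theta=t^9\Theta_0+O(t^{11})$, and \eqref{e:terracini} says that $\Theta_0\ne0$.

Suppose that $\Theta_0$ vanishes identically. Then $\Theta$ vanishes to order at least $11$ along $p_{11}=p_{12}$, and by symmetry along every diagonal. For general $p_1,\dots,p_{11}$, we obtain a hypersurface of degree $14$ in $\PP U=\PP^6$ with multiplicity at least $11$ at each $[p_i]$. A rational normal curve of degree $6$ passes through $[p_1],\dots,[p_8]$ and a further general point. Since $8\cdot11>6\cdot14$, the curve lies on the hypersurface. So the hypersurface contains a general point of $\PP^6$, which is absurd.
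\end{proof}

\subsection{Cubics in nine variables}

Let $T_1=\spn z\oplus X\oplus Y$, where $X=\spn{x_1,\dots,x_6}$ and $Y=\spn{y_1,y_2}$. Put $L=\spn{x_1,x_2}$ and $q=x_1y_1+x_2y_2$.

\begin{proposition}\label{p:nine}
For general $F\in S^3X$, the cubic $G=F+zq$ has border rank greater than $14$.
\end{proposition}
\begin{proof}
We first describe a scheme whose span contains $G$. Let $\alpha_i\in\Apolar(F)$ be the class of $\partial_{x_i}$, and let $\varphi$ be the functional which applies the degree three part of an operator to $F$. Choose $\beta_1,\beta_2$ of degree two with $\varphi(\alpha_i\beta_a)$ equal to $1$ for $i=a$ and to $0$ otherwise. The element $\theta=z+\sum x_i\alpha_i+y_1\beta_1+y_2\beta_2$ embeds the non-smoothable scheme $R=\Spec\Apolar(F)$ in $\PP^8$, and $\varphi(\theta^3)=6G$. We have
\[
\spn R_2=\spn{z^2}+zX+\partial G,
\]
a space of dimension $14$. The map $\partial_z\colon\spn R_3\to\spn R_2$ is surjective, hence bijective.

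Give $z$, $X$, $Y$ the weights $-1$, $0$, $1$, and let $\delta=x_2\partial_{y_1}-x_1\partial_{y_2}$. The corresponding torus and the maps $\exp(t\delta)$ generate a connected solvable group fixing $G$. Suppose that $[G]\in\sigma_{14}$, take $N_m$ as in Proposition~\ref{p:apolarity}, and put $E=N_2$. Then $E\supseteq\partial G$ has dimension $14$, and all its prolongations have dimension at least $14$.

\medskip\noindent\textbf{The weight spaces of $E$.}
Write $E=E_{-2}\oplus\dots\oplus E_2$. We have $E_{-2}\subseteq\spn{z^2}$, and $E_{-1}=zU$ with $L\subseteq U\subseteq X$. Further, $E_0\subseteq S^2X\oplus zY$, $q\in E_1\subseteq XY$ and $E_2\subseteq S^2Y$. Let $Q\supseteq P$ be the projection of $E_0$ to $S^2X$. Let $Q'=E_0\cap S^2X$ and $zY_0=E_0\cap zY$. Put
\[
\varepsilon=\dim E_{-2},\quad u=\dim U,\quad\omega=\dim Q-6,\quad c=\dim Y_0,\quad e_1=\dim E_1-1,\quad e_2=\dim E_2.
\]
Then
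\begin{equation}\label{e:budget}
\varepsilon+(u-2)+\omega+c+e_1+e_2=5.
\end{equation}
Since $E_0$ projects onto $zY$, the pair $Q'\subseteq Q$ is an extension of $(F,L)$ when $c=0$. We define $k,k',j,j'$ by the formulas of Definition~\ref{d:extension}, and put $\tau=\dim(Q\cap S^2U)$.

The derivation $\delta$ maps $E_1$ to $Q\cap LX$ with kernel $\spn q$, so $e_1\le\omega$ by (G1). Since $\delta^2$ is injective on $S^2Y$, we have $e_2\le e_1$. Hence $e_1\le2$ and $e_2\le1$.

\medskip\noindent\textbf{The weight spaces of $E^{(1)}$.}
Let $h=\dim E^{(1)}$, and let $h_w$ be the dimension of the part of weight $w$. Clearly $h_{-3}+h_{-2}=\varepsilon(1+u)$. In weight $-1$, the map $\partial_z$ is injective with image in $E_0\cap(S^2U+zY)$. If $\varepsilon=0$, the image lies in $Q'\cap S^2U$. So
\begin{equation}\label{e:minus}
h_{-1}\le\tau+\varepsilon c,\qquad\text{and}\qquad h_{-1}\le j'\quad\text{if }\varepsilon=0,\ u=2.
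\end{equation}

An element of weight $0$ is $C+zB$ with $C\in Q^{(1)}$ and $B\in E_1$. If $C=0$ then $B\in XY_0$, and if $B=0$ then $C\in Q'^{(1)}$. With $b=\dim(E_1\cap XY_0)$ we get
\begin{equation}\label{e:zero}
h_0\le1+k+b,\qquad h_0\le1+k'+e_1.
\end{equation}
Here $b=0$ if $c=0$, and $b\le e_1+c-1$ if $c>0$.

In weight $1$, the map $\partial_z$ has image in $E_2$. Its kernel lies in
\[
K=\{H\in S^2X\cdot Y\mid\partial_vH\in E_1\text{ for all }v\in X^*\}.
\]
We claim that $\dim K\le2e_1$. If the derivatives $\partial_vH$, $v\in X^*$, span a line, then $H=l^2y$ and the line is $\spn{ly}$. As $q$ is irreducible, this gives $K=0$ for $e_1=0$. Now let $B\in E_1\setminus\spn q$ and let $v\in X^*$ be general. The determinant of $\partial_vB,\partial_vq\in Y$ is $(\delta B)(v)\ne0$. So the kernel of $\partial_v$ on $E_1$ has dimension $e_1-1\le1$. By the preceding remark, the kernel of $\partial_v\colon K\to E_1$ has dimension at most $e_1-1$, and the claim follows. Thus $h_1\le2e_1+e_2$.

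If $e_2=0$, then $h_2=h_3=0$. If $E_2=\spn g\ne0$, then $h_3\le1$. An element of weight $2$ is then $lg$, with $l\in X$ and $l\cdot\partial g\subseteq E_1$. Since $q$ is irreducible, $h_2\le e_1$. Altogether
\begin{equation}\label{e:plus}
h_1+h_2+h_3\le2e_1+e_2(2+e_1).
\end{equation}

Adding these bounds, with the first inequalities of \eqref{e:minus} and \eqref{e:zero}, and using \eqref{e:budget}, we obtain
\begin{equation}\label{e:master}
2\ge16-h\ge(3-\varepsilon)(u-2)+(3\omega-\tau-k)+\gamma,
\end{equation}
where $\gamma=(3-\varepsilon)c-b+e_1+e_2-e_1e_2$. We have $\gamma\ge0$, and
\begin{equation}\label{e:gamma}
\gamma\ge1\ \text{ if }e_1>0,\qquad\gamma\ge3-\varepsilon\ \text{ if }c>0.
\end{equation}
For the last inequality, note that $c>0$ excludes $(e_1,e_2)=(2,1)$, so that $e_1+e_2-e_1e_2=e_1$.

\medskip\noindent\textbf{The cases.}
Below, (i)--(v) refer to Proposition~\ref{p:general}. For $\omega\le3$, part (i) gives $k\le2\omega$, so $3\omega-\tau-k\ge-\dim(P\cap S^2U)$. This dimension is $0$ for $u\le4$ by (G2), and at most $3$ for $u=5$ by Lemma~\ref{l:nonIR}.
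\begin{enumerate}[label=(\Roman*),itemsep=3pt]
\item \emph{$u\ge4$.} Then $\omega\le3$, and \eqref{e:master} forces $u=6$, $\varepsilon=1$ and $h=14$. Thus $E=\spn R_2$ and $E^{(1)}=\spn R_3$. The map $\partial_z$ is injective on $E^{(1)}$ and so on all higher prolongations, which therefore have dimension $14$. Hence $N_m=\spn R_m$ for $m\ge2$. This is impossible, because $R$ is not smoothable.

\item \emph{$u=3$.} If $c+e_1>0$, then $\omega\le3$, and \eqref{e:gamma} contradicts \eqref{e:master}. Otherwise $\omega=4-\varepsilon$ and $h\le4\varepsilon+\omega+1+k'$. By (ii) this is at most $13$ for both values of $\varepsilon$.

\item \emph{$u=2$ and $c+e_1>0$.} Now $\tau=j$, and $1\le\omega\le4$ by \eqref{e:budget} and $e_2\le e_1\le\omega$. By (iii) and (i), the term $3\omega-j-k$ is at least $1,2,2,0$ for $\omega=1,2,3,4$. If $c>0$, then \eqref{e:gamma} contradicts \eqref{e:master}, since $\omega=4$ forces $\varepsilon=0$. If $c=0$, then $\omega\ge2$ by \eqref{e:budget}, and \eqref{e:master} leaves only $\omega=4$, $e_1=1$, $\varepsilon=e_2=0$. Part (v) implies $j'+k'\le9$. So \eqref{e:minus}--\eqref{e:plus} give $h\le j'+(k'+2)+2\le13$.

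\item \emph{$u=2$ and $c=e_1=\varepsilon=0$.} Then $\omega=5$, and $h\le j'+1+k'\le13$ by (iv).

\item \emph{$u=2$, $c=e_1=0$ and $\varepsilon=1$.} Then $\omega=4$ and $14\le h\le4+j+k'$, so (v) applies. We bound $E^{(2)}$. As $E^{(1)}$ has no positive weights, neither has $E^{(2)}$, and the weight $0$ part of $E^{(2)}$ is killed by $\partial_z$. That part is therefore $Q'^{(2)}$, of dimension at most $7$. The parts of weights $-4,-3,-2$ embed in $E^{(1)}$ by $\partial_z$, and have dimensions at most $1,2,2$.

An element of weight $-1$ is $H=zC+\frac12\lambda z^2q$ with $C\in S^3L$, as one sees from $\partial_z^2H\in\spn q$ and $\partial_{x_i}\partial_{x_{i'}}H\in zL$. If $\lambda=0$, then $C\in(Q'\cap S^2L)^{(1)}$, a space of dimension at most $j'\le1$. Suppose that some $H$ has $\lambda\ne0$. Then the quadrics $\partial_{x_i}C+\lambda zy_i$, $i=1,2$, span the space $E_0\cap(S^2L+zY)$, which has dimension $j=2$. Hence $j'=0$. In either case the weight $-1$ part has dimension at most $1$. Therefore $\dim E^{(2)}\le7+5+1=13$.
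\end{enumerate}
Every case gives a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:algorithm}]
By Theorem~\ref{t:IR}(ii), the rank in Step 3 equals $120$ exactly when $F\notin\DIR$. If $[G]\notin\sigma_{14}$, then such an $F$ occurs by Lemma~\ref{l:eta}(ii). Conversely, suppose that such an $F$ occurs. Choose a complement of $\spn z$ in $T_1$, replace $z$ by $tz$, divide by $t^{d-3}$ and let $t\to0$. This degenerates $G$ to $z^{d-3}F$. Differentiating $d-4$ times gives a non-zero multiple of $zF$. So $[G]\notin\sigma_{14}$ by Proposition~\ref{p:quartic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $n\le5$ the two varieties agree by Theorem~\ref{t:hilb}(i). For $d\le2$ they agree because a form in $\kappa_{14}$ has at most $14$ essential variables. For $d=3$ and $n=6$ the secant variety fills the ambient space. For $d=3$ and $n=7$ we use Lemma~\ref{l:eta}(ii) and Proposition~\ref{p:seven}.

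In the remaining cases $\eta_{14}\not\subseteq\sigma_{14}$. For $d\ge4$ apply Theorem~\ref{t:algorithm} to $z^{d-3}F$ with $F\notin\DIR$. For $d=3$ and $n\ge8$ use the cubic of Proposition~\ref{p:nine}, which lies in $\eta_{14}$. Also $\sigma_{14}\not\subseteq\eta_{14}$, since $\dim\sigma_{14}=14n+13$. All three parts now follow from Lemma~\ref{l:eta}.
\end{proof}

\section{The (8,3)-th Grassmann cactus variety in all degrees}\label{s:83}

We need three facts from \cite[Thm.~4.1 and the remark after it]{Ott}, which go back in part to Toeplitz and Strassen. For a triple of quadrics with symmetric matrices $M_1,M_2,M_3$, consider
\begin{equation}\label{e:strassen}
\begin{pmatrix}0&M_3&-M_2\\-M_3&0&M_1\\M_2&-M_1&0\end{pmatrix}.
\end{equation}
First, this matrix has rank at most $2r$ if the triple spans a point of $\sigma_{r,3}$. Second, it has rank $12$ for a general triple in four variables. Third, the seventh secant variety of $\PP^2\times\nu_2(\PP^4)$ fills the space of triples of quadrics in five variables.

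\begin{proof}[Proof of Theorem~\ref{t:grassmann}]
For $n\le3$ the varieties agree by Theorem~\ref{t:hilb}(ii), so let $n\ge4$. The set $\eta_{8,3}$ is the image of a Grassmann bundle over a flag variety, so it is closed and irreducible. By \eqref{e:span} it contains every $3$-dimensional subspace of the span of a local scheme with Hilbert function $(1,4,3)$. Its general point arises in this way by \cite[Lem.~6.5 and Thm.~4.2(i)]{GMR}. Hence $\kappa_{8,3}=\sigma_{8,3}\cup\eta_{8,3}$.

For $d\ge3$ the point $[\spn{x_0^d,x_1^d,x_2^d}]$ lies in $\sigma_{8,3}\setminus\eta_{8,3}$. For $d=2$ and $n\ge6$ we also have $\sigma_{8,3}\not\subseteq\eta_{8,3}$, because quadrics in $S^2U+zT_1$ have rank at most $6$. It remains to decide when $\eta_{8,3}\subseteq\sigma_{8,3}$. Let $z=x_0$ and $X=\spn{x_1,\dots,x_4}$, and let $P=\spn{q_1,q_2,q_3}\subseteq S^2X$ be a general net.

\smallskip\noindent\emph{The case $d\ge3$.} We show that $[z^{d-2}P]\notin\sigma_{8,3}$. By projection we may assume that $n=4$. The net $P$ contains no non-zero quadric of rank at most $2$. The derivatives of a non-zero cubic in at most three variables include such a quadric, so $P^{(1)}=0$.

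Suppose that $N_m$ are as in Proposition~\ref{p:apolarity} and stable under scaling $z$. Then $N_2\supseteq zX\oplus P$. If $z^2\in N_2$, then $N_m=\spn{z^m}\oplus z^{m-1}X\oplus z^{m-2}P$ for $m\ge2$. So the apolar algebra of $P$ is smoothable, contrary to Theorem~\ref{t:hilb}(ii). Otherwise $N_2=zX\oplus Q$ with $\dim Q=4$, and $N_m\subseteq Q^{(m-2)}\oplus zQ^{(m-3)}$. The scheme defined by $Q^\perp$ then contains a subscheme $Z$ of length $2$. The pencil of binary quadrics $\spn Z_2\subseteq Q$ meets $P$, a contradiction.

\smallskip\noindent\emph{The case $d=2$, $n\ge6$.} The triple $(q_1+zx_5,\,q_2+zx_6,\,q_3)$ spans a point of $\eta_{8,3}$. Its matrix \eqref{e:strassen} is the direct sum of the matrices of $(q_1,q_2,q_3)$ and $(zx_5,zx_6,0)$. The rank is $12+6>16$, so this point is not in $\sigma_{8,3}$.

\smallskip\noindent\emph{The case $d=2$, $n\le5$.} A point of $\eta_{8,3}$ has a basis $(g_1+zy,g_2,g_3)$ with $g_i\in S^2U$ and $y\in T_1$. The affine tangent space to $\PP^2\times\nu_2(\PP U)$ at $(z^2,0,0)$ is $\Lambda=zU\times\spn{z^2}\times\spn{z^2}$. By Terracini's lemma and homogeneity, $\Lambda$ and six general tangent spaces span $(S^2U)^3$. So a general triple $(g_1,g_2,g_3)$ is the sum of an element of $\Lambda$ and a triple of combinations of six squares. Our net then lies in the span of these squares, $z^2$, and $zl$ for some $l\in T_1$. The last two quadrics lie in the span of a scheme of length $2$, so the net belongs to $\sigma_{8,3}$.
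\end{proof}

\end{document}
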